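# Entropy Formulae for Automorphic Green's Functions via a Telescoping Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Zhou's entropy formulae, which express the weight-4 automorphic Green's functions of levels 1, 2, 3 and 4 through logarithmic double integrals over Legendre–Ramanujan curves. Expanding the logarithm gives a series that telescopes under the Legendre differential operator. The double integral is therefore an Eichler integral. Its integrand, once differentiated, is a Poincaré series, and termwise integration returns the series defining the Green's function.

*Subject Classification (AMS 2010)*: 11F03 (Primary), 33C05 (Secondary).

## 1. Introduction

### 1.1. Statement of results

Let $N\in\{1,2,3,4\}$, and let $\varGamma=\overline{\varGamma}_0(N)$ be the image of $\varGamma_0(N)$ in $PSL(2,\mathbb Z)$. In the normalization of Gross and Zagier [6], the weight-4 automorphic Green's function is

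$$
G_2^{\mathfrak H/\varGamma}(z,w):=-2\sum_{\gamma\in\varGamma}Q_1\!\left(1+\frac{|z-\gamma w|^2}{2\operatorname{Im}z\operatorname{Im}\gamma w}\right),\qquad Q_1(x)=\frac x2\log\frac{x+1}{x-1}-1, \tag{1.1.1}
$$

for $z,w\in\mathfrak H$ with $w\notin\varGamma z$. Zhou [14] expressed this function through double integrals of elementary functions. His formulae involve the domains

$$
\operatorname{Int}\mathfrak D_N:=\{z\in\mathfrak H: |\operatorname{Re}z|<\tfrac12,\ |z+\tfrac1N|>\tfrac1N,\ |z-\tfrac1N|>\tfrac1N\}
$$

and the following invariants, built from the usual modular functions $\eta,\lambda,j$:

$$
\alpha_N(z):=\left\{1+N^{-\frac6{N-1}}\left[\frac{\eta(z)}{\eta(Nz)}\right]^{\frac{24}{N-1}}\right\}^{-1}\ (N>1),\qquad \alpha_1:=\frac12-\frac{4(1-2\lambda)(2-\lambda)(1+\lambda)}{\sqrt j\,\lambda(1-\lambda)}.
$$

For $-1<\nu<0$, define the Legendre expectation

$$
\mathbb E^u_{\nu,t}f(u):=\frac{\int_0^1f(u)\rho_{\nu,t}(u)\,du}{\int_0^1\rho_{\nu,t}(u)\,du},\qquad \rho_{\nu,t}(u):=u^\nu(1-u)^{-\nu-1}(1-tu)^\nu,
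$$

and the entropy coupling

$$
H_\nu(\alpha\Vert\beta):=\mathbb E^U_{\nu,\alpha}\mathbb E^V_{\nu,\beta}\log\frac{1-\beta UV}{1-\beta V}-\mathbb E^U_{\nu,1-\alpha}\mathbb E^V_{-\nu-1,\beta}\log\left[1-\frac{1-\alpha}{\alpha}\frac{\beta}{1-\beta}(1-U)(1-V)\right]. \tag{1.1.2}
$$

Put $\ell:=\log\frac{\alpha_N}{1-\alpha_N}$. We call a pair $(z,w)\in(\operatorname{Int}\mathfrak D_N)^2$ *generic* if $\operatorname{Im}\ell(z)\ne\operatorname{Im}\ell(w)$. For $N=1$ we also require $\operatorname{Im}\ell(z)\neq-\operatorname{Im}\ell(w)$ and $z\ne i$. Generic pairs form an open set of full measure, by (C1) below.

**Theorem 1.1.1 (Entropy Formulae [14, Theorem 1.1.2]).** *Let $\nu\in\{-1/6,-1/4,-1/3,-1/2\}$ and $N=4\sin^2(\nu\pi)$. With $\alpha=\alpha_N(z)$ and $\beta=\alpha_N(w)$, set*

$$
\mathscr I_N(z,w):=\operatorname{Re}\left\{\operatorname{Im}z\operatorname{Im}w\,\frac{\partial}{\partial\operatorname{Im}z}\frac{\partial}{\partial\operatorname{Im}w}\frac{zw\,[H_\nu(\alpha\Vert\beta)+H_\nu(1-\alpha\Vert1-\beta)]}{\operatorname{Im}z\operatorname{Im}w}\right\}.
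$$

*For every generic pair $(z,w)$, and hence almost everywhere on $(\operatorname{Int}\mathfrak D_N)^2$,*

$$
G_2^{\mathfrak H/\overline\varGamma_0(N)}(z,w)=\begin{cases}\mathscr I_1(z,w)+\mathscr I_1(z,-1/w),&N=1,\\ \mathscr I_N(z,w),&N\in\{2,3,4\}.\end{cases} \tag{1.1.3}
$$

The original proof, the only one we know of, starts from the integral representations of Green's functions in [13]. It converts them into triple integrals. These are reduced to Eq. 1.1.2 by parameter derivatives of hypergeometric functions, birational maps, addition formulae for integrals of the third kind, and a reciprocity law.

Our proof replaces that reduction with one telescoping sum. It also does without the representations of [13], since it arrives directly at the series in Eq. 1.1.1. We do not revisit the applications to self-energies in [14].

Several ingredients have earlier sources. The two substitutions in Lemma 2.1.1 occur in [14]. The telescoping follows the proof of the Christoffel–Darboux formula [11, §3.2]. Inhomogeneous hypergeometric equations for other double integrals on products of such curves were obtained by Nemoto and Sato [9].

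The kernel $B$ of Eq. 1.2.3 underlies the formulae of [13]. The Poincaré series of §3.1 goes back to Petersson. Its relation to Green's functions is developed by Mellit [8, Chap. 1] and by Bringmann, Kane and von Pippich [4]. A comparison of principal parts like that in Lemma 3.1.1 appears in [12]. At level 1, Sakharova [10] connects Eichler integrals of $B$ with Green's functions through Fourier expansions.

### 1.2. Notational conventions and classical facts

Logarithms and fractional powers take principal values. We write $z^*:=-1/(Nz)$ and $F(t):={}_2F_1(-\nu,\nu+1;1;t)$. Euler's integral [1, §2.2] gives

$$
\int_0^1\rho_{\nu,t}(u)\,du=\int_0^1\rho_{-\nu-1,t}(u)\,du=\Gamma(\nu+1)\Gamma(-\nu)F(t). \tag{1.2.1}
$$

Both $F(\beta)$ and $F(1-\beta)$ are annihilated by the Legendre operator

$$
L:=\partial_\beta\,\beta(1-\beta)\,\partial_\beta+\nu(\nu+1).
$$

For $\nu$ and $N$ as in Theorem 1.1.1, we use three classical facts.

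- **(C1) Inversion** (see [2, 7]; recorded in this notation in [13, Eq. 2.2.22]). The function $F$ has no zeros on $\Omega:=(\mathbb C\smallsetminus\mathbb R)\cup(0,1)$. The map $t\mapsto iF(1-t)/(\sqrt N F(t))$ is a conformal bijection from $\Omega$ onto $\operatorname{Int}\mathfrak D_N$, with inverse $\alpha_N$. The limit $t\to0$ corresponds to $z\to i\infty$, where $\alpha_N(z)=O(e^{-2\pi\operatorname{Im}z})$.
- **(C2) Hauptmoduln** [7]. Put $t_N:=\alpha_N$ for $N>1$, and $t_1:=1728/j$. Then $t_N$ is an isomorphism $X_0(N)(\mathbb C)\to\mathbb P^1(\mathbb C)$ that takes the cusps and elliptic points onto $\{0,1,\infty\}$. On $\operatorname{Int}\mathfrak D_1$ we have $t_1=4\alpha_1(1-\alpha_1)$.
- **(C3) Modular groups** (see, for example, [5]). The group $\varGamma$ has no nonzero cusp forms of weight 4, and it is normalized by $z\mapsto z^*$. The Eisenstein series $\sum(\operatorname{Im}\gamma z)^2$, taken over $\gamma\in PSL(2,\mathbb Z)$ modulo translations, converges.

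By (C1), $\alpha_N(z^*)=1-\alpha_N(z)$. Moreover, $\ell$ maps $\operatorname{Int}\mathfrak D_N$ conformally onto the strip $|\operatorname{Im}\ell|<\pi$, and $\ell(z^*)=-\ell(z)$. If $(z,w)$ is generic, then so is $(z^*,w^*)$, and (C2) shows that $z$ is not elliptic and that $w\notin\varGamma z$.

We set $h(z,w):=H_\nu(\alpha_N(z)\Vert\alpha_N(w))$ and

$$
\mathscr H(z,w):=\begin{cases}h(z,w)-h(z^*,w),&N=1,\\ h(z,w),&N>1.\end{cases} \tag{1.2.2}
$$

Writing $t=t_N$, we define, for non-elliptic $z$,

$$
B(z,\zeta):=\frac{t(z)[1-t(z)]}{t'(z)}\cdot\frac{t'(\zeta)^2}{t(\zeta)[1-t(\zeta)]}\cdot\frac1{t(\zeta)-t(z)}. \tag{1.2.3}
$$

Finally, for holomorphic $f$ we put

$$
D_zf:=\operatorname{Im}z\,\frac{\partial}{\partial\operatorname{Im}z}\frac{f}{\operatorname{Im}z}=if'-\frac f{\operatorname{Im}z}.
$$

### 1.3. Plan of the proof

In §2 we show that $z\,\partial_w^2\mathscr H=B$, so that $z\mathscr H$ is an Eichler integral of $B$. In §3 we expand $D_zB$ as a sum over $\varGamma$ and integrate each term. Each term combines with its image under $(z,w)\mapsto(z^*,w^*)$ to give one term of Eq. 1.1.1.

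## 2. Entropy couplings as Eichler integrals

This section proves the following representation.

**Theorem 2.0.1 (Eichler Integral for the Entropy Coupling).** *For a generic pair $(z,w)$,*

$$
z\mathscr H(z,w)=\int_{i\infty}^wB(z,\zeta)(w-\zeta)\,d\zeta, \tag{2.0.1}
$$

*along a suitable path that avoids $\varGamma z$ and consists of a vertical ray followed by a compact arc. The same path, with its end point adjusted, serves for all nearby pairs.*

### 2.1. Moments and their recurrences

Throughout this subsection, $-1<\nu<0$ is arbitrary and $0<\beta<\alpha<1$. Put $X(U):=[1-(1-\alpha)U]/\alpha$, which maps $(0,1)$ onto $(1,1/\alpha)$. For $n\ge0$, define

$$
m_n:=\mathbb E^U_{\nu,\alpha}U^n-\mathbb E^U_{\nu,1-\alpha}X(U)^n,\qquad \phi_n(\beta):=F(\beta)\,\mathbb E^V_{\nu,\beta}(\beta V)^n.
$$

Thus $m_0=0$, $\phi_0=F$ and $|m_n|\le2\alpha^{-n}$. By Eq. 1.2.1, $\phi_n$ extends holomorphically to $|\beta|<1$, with $|\phi_n(\beta)|\le|\beta|^n(1-|\beta|)^\nu$.

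**Lemma 2.1.1 (Moment Expansion).** *We have*

$$
F(\beta)H_\nu(\alpha\Vert\beta)=-\sum_{n\ge1}\frac{m_n\phi_n(\beta)}n, \tag{2.1.1}
$$

*and the series converges locally uniformly in the disc $|\beta|<\alpha$.*

*Proof.* For $0<t<1$, the involution $V\mapsto(1-V)/(1-tV)$ exchanges the measures $\rho_{-\nu-1,t}\,|dV|$ and $\rho_{\nu,t}\,|dV|$. Hence

$$
\mathbb E^V_{-\nu-1,t}f(V)=\mathbb E^V_{\nu,t}f\!\left(\frac{1-V}{1-tV}\right). \tag{2.1.2}
$$

Apply this with $t=\beta$ to the second term of Eq. 1.1.2. The factor $1-V$ becomes $(1-\beta)V/(1-\beta V)$, so the logarithm becomes $\log\frac{1-\beta X(U)V}{1-\beta V}$. The two contributions of $\log(1-\beta V)$ cancel, leaving

$$
H_\nu(\alpha\Vert\beta)=\mathbb E^V_{\nu,\beta}\left[\mathbb E^U_{\nu,\alpha}\log(1-\beta UV)-\mathbb E^U_{\nu,1-\alpha}\log(1-\beta X(U)V)\right].
$$

Now expand both logarithms, using $\beta/\alpha<1$. The convergence claim follows from the bounds on $m_n$ and $\phi_n$. ∎

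**Lemma 2.1.2 (Relations Among Moments).** *For $n\ge1$,*

$$
(n+\nu)m_{n-1}+(n+\nu+1)\alpha m_{n+1}=[n+(n+2\nu+1)\alpha]m_n, \tag{2.1.3}
$$

$$
(n+\nu)\beta\phi_{n-1}+(n+\nu+1)\phi_{n+1}=[n+(n+2\nu+1)\beta]\phi_n, \tag{2.1.4}
$$

$$
L\phi_n=n\,[(n+\nu)\phi_{n-1}-(n+2\nu+1)\phi_n]. \tag{2.1.5}
$$

*Moreover,*

$$
(\nu+1)m_1=(1-\alpha)\frac{d}{d\alpha}\log\frac{F(1-\alpha)}{F(\alpha)}. \tag{2.1.6}
$$

*Proof.* For $0<t<1$, let $r(u):=u^\nu|1-u|^{-\nu-1}(1-tu)^\nu$. On both $(0,1)$ and $(1,1/t)$,

$$
\frac{d}{du}\big[u^n(1-u)(1-tu)r\big]=\big\{(n+\nu)u^{n-1}-[n+(n+2\nu+1)t]u^n+(n+\nu+1)tu^{n+1}\big\}r.
$$

The function being differentiated tends to $0$ at $u=0,1,1/t$. So the moments of $r$ over either interval satisfy the recurrence of Eq. 2.1.3, with $t$ in place of $\alpha$.

For $t=\alpha$, the substitution $u=X(U)$ turns $\rho_{\nu,1-\alpha}(U)\,|dU|$ into $r(u)\,|du|$ on $(1,1/\alpha)$. Thus $(m_n)$ is a linear combination of the two moment sequences, which proves Eq. 2.1.3. Taking $t=\beta$ on $(0,1)$ and multiplying by $\beta^n$ proves Eq. 2.1.4.

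Next, the binomial series and the beta integral give

$$
\phi_n=\sum_{j\ge0}c_jd_{j-n}\beta^j,\qquad c_j:=\frac{(\nu+1)_j}{j!},\quad d_k:=\frac{(-\nu)_k}{k!},
$$

where $d_k:=0$ for $k<0$. Note that $(k+1)d_{k+1}=(k-\nu)d_k$ for every integer $k$, and that

$$
L\beta^j=j^2\beta^{j-1}-(j-\nu)(j+\nu+1)\beta^j.
$$

With $k=j-n$, the coefficient of $\beta^j$ in $L\phi_n$ is therefore

$$
\begin{aligned}
(j+\nu+1)c_j\,[(j+1)d_{k+1}-(j-\nu)d_k]&=n(j+\nu+1)c_j\,(d_{k+1}-d_k)\\
&=nc_j\,[(n+\nu)d_{k+1}-(n+2\nu+1)d_k].
\end{aligned}
$$

This is Eq. 2.1.5.

Finally, differentiate the second integral in Eq. 1.2.1 and apply Eq. 2.1.2:

$$
\frac{F'(t)}{F(t)}=(\nu+1)\,\mathbb E^V_{-\nu-1,t}\frac V{1-tV}=\frac{\nu+1}{1-t}\,\mathbb E^V_{\nu,t}(1-V).
$$

Since $X(U)-1=\frac{1-\alpha}\alpha(1-U)$, we have

$$
m_1=-\mathbb E^U_{\nu,\alpha}(1-U)-\frac{1-\alpha}\alpha\,\mathbb E^U_{\nu,1-\alpha}(1-U).
$$

The cases $t=\alpha$ and $t=1-\alpha$ now give Eq. 2.1.6. ∎

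### 2.2. A differential equation and its integration

**Proposition 2.2.1 (Inhomogeneous Legendre Equation).** *For $-1<\nu<0$ and $0<\beta<\alpha<1$,*

$$
L\big[F(\beta)H_\nu(\alpha\Vert\beta)\big]=\frac{\alpha(1-\alpha)F(\beta)}{\beta-\alpha}\,\frac d{d\alpha}\log\frac{F(1-\alpha)}{F(\alpha)}. \tag{2.2.1}
$$

*Proof.* Put $T_n:=(n+\nu+1)(\alpha m_{n+1}\phi_n-m_n\phi_{n+1})$. Using Eqs. 2.1.3, 2.1.4 and 2.1.5 in turn, we find for $n\ge1$ that

$$
\begin{aligned}
T_{n-1}-T_n&=m_n\big\{(n+\nu)\alpha\phi_{n-1}+(n+\nu+1)\phi_{n+1}-[n+(n+2\nu+1)\alpha]\phi_n\big\}\\
&=(\alpha-\beta)m_n\big\{(n+\nu)\phi_{n-1}-(n+2\nu+1)\phi_n\big\}\\
&=(\alpha-\beta)\frac{m_nL\phi_n}n.
\end{aligned}
$$

Since $T_n=O(n(\beta/\alpha)^n)\to0$, termwise differentiation of Eq. 2.1.1 yields

$$
(\beta-\alpha)L[FH_\nu]=\sum_{n\ge1}(T_{n-1}-T_n)=T_0=(\nu+1)\alpha m_1F(\beta).
$$

It remains to insert Eq. 2.1.6. ∎

*Proof of Theorem 2.0.1.* Write $\alpha=\alpha_N(z)$, $\beta=\alpha_N(w)$, $\alpha'=\alpha_N'(z)$ and $\beta'=\alpha_N'(w)$.

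(a) *Domain of holomorphy.* In the first logarithm of Eq. 1.1.2, the numerator and denominator lie on the segment $[1,1-\beta]$. This segment misses $0$, so their quotient avoids $(-\infty,0]$. The argument of the second logarithm is $1-e^{\ell(w)-\ell(z)}(1-U)(1-V)$, and $|\operatorname{Im}(\ell(w)-\ell(z))|<2\pi$. Hence $h$ is holomorphic on

$$
\mathscr W:=\{(z,w)\in(\operatorname{Int}\mathfrak D_N)^2:\ \ell(w)-\ell(z)\notin[0,\infty)\}.
$$

This set is connected. Indeed, decreasing $\operatorname{Re}\ell(w)$ keeps a pair inside $\mathscr W$ and eventually brings it into the region $\operatorname{Re}\ell(w)<\operatorname{Re}\ell(z)$, which is convex in the coordinates $(\ell(z),\ell(w))$. By the identity theorem, Eq. 2.2.1 holds throughout $\mathscr W$.

(b) *Change of variable.* Since $LF=0$, every holomorphic function $f(\beta)$ satisfies

$$
F\,L[Ff]=\partial_\beta\big[\beta(1-\beta)F^2\,\partial_\beta f\big].
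$$

By (C1), $F(\beta)w$ is a constant multiple of $F(1-\beta)$. Taking $f=w$ therefore shows that $c:=\beta(1-\beta)F(\beta)^2/\beta'$ is a nonzero constant. For general $f$, the right-hand side then equals $(c/\beta')\,\partial_w^2f$.

Also by (C1), the logarithmic derivative in Eq. 2.2.1 equals $1/(z\alpha')$. That equation thus becomes

$$
\partial_w^2h(z,w)=\frac{\alpha(1-\alpha)}{z\alpha'}\cdot\frac{\beta'^2}{\beta(1-\beta)}\cdot\frac1{\beta-\alpha}.
$$

For $N>1$, this says that

$$
z\,\partial_w^2\mathscr H(z,w)=B(z,w). \tag{2.2.2}
$$

For $N=1$, replacing $z$ by $z^*$ changes $\alpha$ into $1-\alpha$ and leaves $z\alpha'$ unchanged. Hence

$$
z\,\partial_w^2\mathscr H=\frac{\alpha(1-\alpha)}{\alpha'}\cdot\frac{\beta'^2}{\beta(1-\beta)}\cdot\frac{1-2\alpha}{(\beta-\alpha)(1-\alpha-\beta)}.
$$

This is again Eq. 2.2.2, because $t_1=4\alpha_1(1-\alpha_1)$, $1-t_1=(1-2\alpha_1)^2$, $t_1'=4(1-2\alpha_1)\alpha_1'$ and $t_1(w)-t_1(z)=4(\beta-\alpha)(1-\alpha-\beta)$.

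(c) *Integration.* Fix a generic pair $(z,w)$. Let $\mathscr W_z$ be the set of $\zeta$ with $(z,\zeta)\in\mathscr W$, where for $N=1$ we also require $(z^*,\zeta)\in\mathscr W$. By (C2), $\mathscr W_z$ avoids $\varGamma z$. It contains the curve $\operatorname{Im}\ell(\zeta)=\operatorname{Im}\ell(w)$, and all points of $\operatorname{Int}\mathfrak D_N$ with large imaginary part.

Follow this curve from $w$ in the direction $\operatorname{Re}\ell\to-\infty$ until $\operatorname{Im}\zeta$ is large, and then continue vertically. Reversing the direction gives a path in $\mathscr W_z$ of the required form, which also serves for nearby pairs.

By Eq. 1.1.2, $H_\nu(\alpha\Vert\beta)$ is holomorphic near $\beta=0$ and vanishes there. Also $\beta'=O(\beta)$ by (b). So $\mathscr H(z,\zeta)$ and $\partial_\zeta\mathscr H(z,\zeta)$ decay exponentially as $\zeta\to i\infty$. By Eq. 2.2.2, the integrand in Eq. 2.0.1 has the primitive

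$$
z\,[\mathscr H(z,\zeta)+(w-\zeta)\partial_\zeta\mathscr H(z,\zeta)].
$$

This primitive vanishes at $i\infty$ and equals $z\mathscr H(z,w)$ at $\zeta=w$. ∎

**Remark 2.2.2.** Eq. 2.2.1 has at most one solution $FH_\nu$ that is holomorphic and zero at $\beta=0$. Both $L$ and $F$ are unchanged by $\nu\mapsto-\nu-1$, so $H_\nu=H_{-\nu-1}$. Theorem 1.1.1 therefore also holds for the symmetrized coupling $\frac12(H_\nu+H_{-\nu-1})$ used in [14, §3]. □

## 3. From Eichler integrals to automorphic Green's functions

For $\tau\in\mathfrak H$, let

$$
q_\tau(\zeta):=\frac{(\zeta-\tau)(\zeta-\bar\tau)}{\operatorname{Im}\tau}.
$$

This polynomial has real coefficients and satisfies

$$
q_{\sigma\tau}(\sigma\zeta)=\sigma'(\zeta)\,q_\tau(\zeta),\qquad\sigma\in PSL(2,\mathbb R). \tag{3.0.1}
$$

### 3.1. A Poincaré series

**Lemma 3.1.1 (Expansion of the Kernel).** *Let $z$ be non-elliptic for $\varGamma$. Then*

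$$
\sum_{\gamma\in PSL(2,\mathbb Z)}|q_{\gamma z}(\zeta)|^{-2}=O\big((\operatorname{Im}\zeta)^{-3}\big)\qquad\text{as }\operatorname{Im}\zeta\to\infty, \tag{3.1.1}
$$

*and, with absolute and locally uniform convergence on $\mathfrak H\smallsetminus\varGamma z$,*

$$
D_zB(z,\zeta)=-4i\sum_{\gamma\in\varGamma}\frac1{q_{\gamma z}(\zeta)^2}. \tag{3.1.2}
$$

*Proof.* Let $Y=\operatorname{Im}\zeta$ exceed both $1$ and $2\sup_\gamma\operatorname{Im}\gamma z$. For $\tau=\gamma z$,

$$
\sum_{n\in\mathbb Z}|q_{\tau+n}(\zeta)|^{-2}\le\sum_{n\in\mathbb Z}\frac{(\operatorname{Im}\tau)^2}{[(\operatorname{Re}\zeta-\operatorname{Re}\tau-n)^2+Y^2/4]^2}\le C\,\frac{(\operatorname{Im}\tau)^2}{Y^3},
$$

with an absolute constant $C$. Summing over $\gamma$ modulo translations and using (C3) gives Eq. 3.1.1.

For $\zeta,\zeta_0$ in a compact subset of $\mathfrak H$, the ratio $|q_{\gamma z}(\zeta_0)/q_{\gamma z}(\zeta)|$ is uniformly bounded once finitely many $\gamma$ are omitted. Convergence at one high point $\zeta_0$ thus gives locally uniform convergence.

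By Eq. 3.0.1, the right-hand side of Eq. 3.1.2 is a meromorphic modular form of weight 4 in $\zeta$, with poles only on $\varGamma z$. It vanishes at every cusp, because its transform by any element of $PSL(2,\mathbb Z)$ is dominated by a multiple of the sum in Eq. 3.1.1.

The left-hand side has the same properties. Indeed, with $t=t_N(\zeta)$ and coefficients $a_1,a_2$ depending only on $z$,

$$
D_zB(z,\zeta)\,d\zeta^2=\left[\frac{a_1}{t-t_N(z)}+\frac{a_2}{(t-t_N(z))^2}\right]\frac{dt^2}{t(1-t)}.
$$

This quadratic differential has at most simple poles at $t=0,1,\infty$. In a local coordinate $\xi$ on $X_0(N)(\mathbb C)$, a simple pole is a holomorphic multiple of $d\xi^2/\xi$. Its pullback is holomorphic at an elliptic point, where $\xi$ vanishes to order at least 2. At a cusp, $d\xi^2/\xi$ is a constant multiple of $\xi\,d\zeta^2$ in the standard coordinate there, so the corresponding form vanishes.

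It remains to compare the poles at $\zeta=z$. The function $B(z,\zeta)-1/(\zeta-z)$ is holomorphic in both variables near the diagonal. Hence, up to terms holomorphic at $\zeta=z$,

$$
D_zB(z,\zeta)\equiv\frac i{(\zeta-z)^2}-\frac1{(\zeta-z)\operatorname{Im}z}\equiv\frac{-4i}{q_z(\zeta)^2}.
$$

As $z$ is non-elliptic, no other term of the series is singular at $z$. The difference of the two sides of Eq. 3.1.2 is therefore a cusp form of weight 4, which vanishes by (C3). ∎

### 3.2. Termwise integration

For distinct $\tau,w\in\mathfrak H$, define

$$
p_w(\zeta):=\frac{|w|^2-\zeta\operatorname{Re}w}{\operatorname{Im}w},\qquad k(\tau,w):=\operatorname{Im}\int_{i\infty}^w\frac{p_w(\zeta)}{q_\tau(\zeta)^2}\,d\zeta.
$$

**Lemma 3.2.1 (A Single Term of the Green's Function).** *The value $k(\tau,w)$ does not depend on the path chosen in $\mathfrak H\smallsetminus\{\tau\}$, and*

$$
k(\tau,w)+k(\tau^*,w^*)=\frac12Q_1\!\left(1+\frac{|\tau-w|^2}{2\operatorname{Im}\tau\operatorname{Im}w}\right). \tag{3.2.1}
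$$

*Proof.* Let $p$ be a real polynomial of degree at most 2. The differential $p\,d\zeta/q_\tau^2$ is holomorphic on the Riemann sphere away from $\tau$ and $\bar\tau$, and it is real along $\mathbb R\cup\{\infty\}$. Its period around $\tau$ equals its integral over $\mathbb R$, which is real. Consequently $\operatorname{Im}\int_a^wp\,d\zeta/q_\tau^2$ depends neither on the path nor on the starting point $a\in\mathbb R\cup\{\infty\}$.

Direct substitution gives

$$
p_{w^*}(\zeta^*)=\frac{d\zeta^*}{d\zeta}\,[q_w(\zeta)-p_w(\zeta)].
$$

Change variables by $\zeta\mapsto\zeta^*$ in $k(\tau^*,w^*)$, use Eq. 3.0.1, and move the starting point. We obtain

$$
k(\tau,w)+k(\tau^*,w^*)=\operatorname{Im}\int_0^w\frac{q_w(\zeta)}{q_\tau(\zeta)^2}\,d\zeta.
$$

By Eq. 3.0.1 and the freedom to move the starting point, this expression is invariant under the diagonal action of $PSL(2,\mathbb R)$. So is the right-hand side of Eq. 3.2.1. We may therefore take $\tau=i$ and $w=ir$ with $0<r<1$. The expression then equals

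$$
\int_0^r\frac{r^2-s^2}{r(1-s^2)^2}\,ds=\frac{1+r^2}{4r}\log\frac{1+r}{1-r}-\frac12=\frac12Q_1\!\left(\frac{1+r^2}{2r}\right),
$$

as required. ∎

*Proof of Theorem 1.1.1.* Let $(z,w)$ be generic, and set

$$
J(z,w):=\operatorname{Re}D_zD_w[zw\mathscr H(z,w)],\qquad J_0(z,w):=\operatorname{Re}D_zD_w[zw\,h(z,w)].
$$

The operator

$$
f\longmapsto D_z(zf)=izf'-\frac{\operatorname{Re}z}{\operatorname{Im}z}f
$$

changes sign under $z\mapsto z^*$, because both $z\partial_z$ and $\operatorname{Re}z/\operatorname{Im}z$ do. It follows that

$$
\mathscr I_N(z,w)=J_0(z,w)+J_0(z^*,w^*).
$$

It also follows that $J(z,w)=J_0(z,w)+J_0(z^*,w)$ when $N=1$, while $J=J_0$ when $N>1$. At all four levels, the right-hand side of Eq. 1.1.3 is therefore $J(z,w)+J(z^*,w^*)$.

Multiply Eq. 2.0.1 by $w$ and apply $D_zD_w$. We may differentiate under the integral sign, since $B(z,\zeta)=O(e^{-2\pi\operatorname{Im}\zeta})$ locally uniformly in $z$. There is no boundary term, since the integrand vanishes at $\zeta=w$. As $D_w[w(w-\zeta)]=-p_w(\zeta)$, Eq. 3.1.2 gives

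$$
J(z,w)=\operatorname{Re}\int_{i\infty}^w4i\sum_{\gamma\in\varGamma}\frac{p_w(\zeta)}{q_{\gamma z}(\zeta)^2}\,d\zeta=-4\sum_{\gamma\in\varGamma}k(\gamma z,w).
$$

On the compact arc, termwise integration is justified by uniform convergence. On the vertical ray, $p_w$ has degree at most 1, so Eq. 3.1.1 provides the integrable majorant $O((\operatorname{Im}\zeta)^{-2})$. In particular, the last series converges absolutely.

The same formula holds for the generic pair $(z^*,w^*)$. Since $z\mapsto z^*$ normalizes $\varGamma$, the points $\gamma(z^*)$ are a rearrangement of the points $(\gamma z)^*$. Lemma 3.2.1 now yields

$$
\begin{aligned}
J(z,w)+J(z^*,w^*)&=-4\sum_{\gamma\in\varGamma}\big[k(\gamma z,w)+k((\gamma z)^*,w^*)\big]\\
&=-2\sum_{\gamma\in\varGamma}Q_1\!\left(1+\frac{|\gamma z-w|^2}{2\operatorname{Im}\gamma z\operatorname{Im}w}\right).
\end{aligned}
$$

Replacing $\gamma$ by $\gamma^{-1}$ turns the last sum into Eq. 1.1.1. ∎

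## References

[1] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press, 1999.

[2] B. C. Berndt, S. Bhargava and F. G. Garvan, Ramanujan's theories of elliptic functions to alternative bases, *Trans. Amer. Math. Soc.* **347** (1995), 4163–4244.

[4] K. Bringmann, B. Kane and A.-M. von Pippich, Regularized inner products of meromorphic modular forms and higher Green's functions, arXiv:1409.0793.

[5] T. Miyake, *Modular Forms*, Springer, 1989.

[6] B. H. Gross and D. B. Zagier, Heegner points and derivatives of $L$-series, *Invent. Math.* **84** (1986), 225–320.

[7] R. S. Maier, On rationally parametrized modular equations, arXiv:math/0611041.

[8] A. Mellit, *Higher Green's functions for modular forms*, PhD thesis, University of Bonn, arXiv:0804.3184.

[9] Y. Nemoto and K. Sato, Construction of higher Chow cycles on cyclic coverings of $\mathbb P^1\times\mathbb P^1$, arXiv:2509.05569.

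[10] N. Sakharova, An enhanced higher Green's function on the modular curve, arXiv:2610.17258.

[11] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[12] *Integral of meromorphic modular forms via a two-variable kernel*, preprint, arXiv:2612.17278.

[13] Y. Zhou, Kontsevich–Zagier integrals for automorphic Green's functions. I, arXiv:1312.6352.

[14] Y. Zhou, Kontsevich–Zagier integrals for automorphic Green's functions. II, arXiv:1506.00318.
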